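\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eo}{E^{\circ}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[The innovation problem with feedback]{The innovation problem with feedback:
a sharp criterion and a one bit counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partially observed diffusions with additive noise, whose coefficients
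depend on the observation with a modulus of continuity $\omega$. We prove that the
innovation generates the filtration of the observation for all these systems if and
only if $\int_0^1 r^{-1/3}\omega(r)^{-2/3}dr=\infty$. When the integral converges, the
innovations conjecture fails for a scalar autonomous equation whose hidden signal is a
single bit, and the law of the observation given the innovation has no atom. As an
application to the weak calculus of variations, we obtain two diffusion laws whose
martingale parts preserve the filtration, while that of their average does not.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how regular a feedback has to be for the innovation of a
partially observed diffusion to carry the same information as the observation. The
answer is an integral condition of Osgood type, only slightly weaker than Lipschitz
continuity. As soon as it is violated information may be lost, even if the signal is a
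single bit and the equation of the observation is scalar, autonomous and strongly well
posed.

We first explain where the question comes from. The weak calculus of variations of
Lassalle and Cruzeiro \cite{LC} deals with laws $\nu$ under which the canonical process
has a decomposition
$$W_t=W_0+M^\nu_t+\int_0^t v^\nu_s\,ds .$$
These laws are varied by adapted shifts, and the main obstacle met in \cite{LC} is that
such a shift may destroy the filtration. The basic shift is the one which removes the
drift. Thus, when $M^\nu$ is a Brownian motion and $W_0=0$, one wants to know whether
$M^\nu$ and $W$ generate the same filtration. This decides whether $\nu$ can be realized
on a given Brownian motion with an energy equal to its action (see \cite{U},
\cite{La}). The obstruction exhibited in \cite{LC} is the equation of Tsirelson
\cite{Ts}.

In filtering the same question is the innovation problem of Frost and Kailath (see
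\cite{K}, and \cite{H} for a survey). One observes $Y=\int_0^\cdot h_s\,ds+B$, where $h$
is a signal and $B$ is a Brownian noise. The innovation
$$I_t=Y_t-\int_0^t E[h_s|\F^Y_s]\,ds$$
is a Brownian motion, and the innovations conjecture asserts that $\F^I_t=\F^Y_t$. For
a signal independent of the noise this was proved by Clark \cite{C} in the bounded case,
and by Allinger and Mitter \cite{AM} in the square integrable case. Signals which depend
on the observation were treated, under regularity assumptions on the coefficients, by
Krylov \cite{Kr} and by Heunis and Lucic \cite{HL}. On the other hand Tsirelson's
equation refutes the unrestricted conjecture (see \cite{Be}). In that example the signal
is a functional of the past of $Y$, the observation is not determined by the noise, and
all the loss of information takes place at time $0+$.

This leaves the systems in which the present value of the observation is fed back in a
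non smooth way. We consider
\begin{equation}\tag{S}\label{S}
dX_t=a(t,\theta,X_t,Y_t)\,dt+d\widetilde B_t,\qquad
dY_t=h(t,\theta,X_t,Y_t)\,dt+dB_t,
\end{equation}
where only $Y$ is observed, and $\theta$ is a random element independent of the noises.
The coefficients have a modulus of continuity $\omega$ in the last variable and are
merely measurable in the others. By the theorems of Zvonkin \cite{Z} and Veretennikov
\cite{V}, bounded measurable coefficients suffice for the strong solvability of
(\ref{S}), so that one might expect the conjecture to hold without any continuity. Our
main result, Theorem~\ref{main}, states that it holds for all these systems if and only
if
\begin{equation}\tag{O}\label{O}
\int_0^1\frac{dr}{r^{1/3}\,\omega(r)^{2/3}}=\infty .
\end{equation}
For $\omega(r)\sim r\log^\beta(1/r)$ this means $\beta\le 3/2$. A counterexample is
given by
$$dY_t=\theta\,g(Y_t)\,dt+dB_t,\qquad
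g(y)=1+\varepsilon\sum_{j\ge2}3^j\,2^{-2^j}\sin(2^{2^j}y),$$
where $\theta=\pm1$ is a fair coin and $\varepsilon>0$ is small. The function $g$ is
H\"older continuous of every order less than one. Here information is lost on every
time interval, and the law of $Y$ given $I$ has no atom: the observation cannot be
recovered from the innovation even if $\theta$ is disclosed. To our knowledge neither
a counterexample of this Markovian form nor a sharp condition was known. Markovian
equations without strong solutions do exist, but the examples we know rely on a non
constant diffusion coefficient \cite{Ba}, \cite{CR}, or on a distributional or
unbounded drift \cite{HR}, \cite{LZ}.

Let us describe informally where the exponent $2/3$ comes from. Take two observations
with the same innovation, at a small distance $z$. The noise smooths the direct effect
of the feedback on $z$. However the feedback also enters the likelihood, through a
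stochastic integral, and there no smoothing occurs. If $\kappa=\omega(r)/r$, then at the
scale $|z|\approx r$ the difference $u$ of the two estimates of $\theta$ behaves as in
$$dz=u\,dt,\qquad du=\kappa\,z\,d\mathsf{b}_t ,$$
with $\mathsf b$ a Brownian motion. This system has a positive Lyapunov exponent, which
by scaling is proportional to $\kappa^{2/3}$. Hence the integral in (\ref{O}) measures
the time needed to cross all the scales.

The proofs use several known ideas. The reduction to pathwise uniqueness is that of
Yamada and Watanabe, used in this context since \cite{C}, and the direct effect of the
feedback is removed by a transformation of Zvonkin's type. Separating two solutions by
means of an oscillating coefficient goes back to Barlow \cite{Ba}, and we average the
oscillations with a perturbed test function as in \cite{PSV}. The power $2/3$ for
nilpotent linear systems is found in \cite{PW}. The comparison of $dz=u\,dt$,
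$du=|z|^\alpha d\mathsf b$ with Kolmogorov's diffusion, which suggested our Lyapunov
function, appears in \cite{G}. We only treat additive noise. As with Osgood's theorem,
our condition is sharp for the class of all coefficients with a given modulus, and it
is not necessary for each individual coefficient.

The paper is organized as follows. Section~\ref{s1} contains the definitions and the
facts from filtering that we need. In Section~\ref{s2} we prove the conjecture under
(\ref{O}). In Section~\ref{s3} we study the filter of a single bit, and we construct
two distinct observations with the same innovation. The main theorem is stated and
proved in Section~\ref{section4}. In Section~\ref{s5} we apply it to the weak calculus
of variations and we give some examples.

\section{Preliminaries and notations}\label{s1}

All the stochastic bases satisfy the usual conditions, and $(\F^Y_t)$ denotes the usual
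augmentation of the filtration generated by a process $Y$. We write $\mu$ for the Wiener
measure. The letters $c,C$ denote positive constants which may change from line to
line, and $f\asymp f'$ means $cf'\le f\le Cf'$.

\subsection{Moduli of continuity}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on
$[0,\infty)$ which vanishes at $0$ and only there. Then $\omega(r)/r$ is nonincreasing,
so that
\begin{equation}\label{conc}
\omega(x)\le\frac{\omega(r)}{r}\,(x+r)\qquad(x\ge0,\ r>0).
\end{equation}
In the whole paper we set, for $j\ge2$,
$$n_j:=2^{2^j},\qquad r_j:=1/n_j,\qquad \kappa_j:=\omega(r_j)/r_j .$$
Note that $r_{j+1}=r_j^2$.

\begin{lemma}\label{cond}
Condition (\ref{O}) holds if and only if $\sum_j2^j\kappa_j^{-2/3}=\infty$.
\end{lemma}

\begin{proof}
The integrand is $(\omega(r)/r)^{-2/3}r^{-1}$. Its integral over $[r_{j+1},r_j]$ lies
between $2^j\kappa_{j+1}^{-2/3}\log2$ and $2^j\kappa_j^{-2/3}\log 2$.
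\end{proof}

\subsection{Partially observed systems}

\begin{definition}\label{system}
Let $n\ge0$, $d\ge1$. On a stochastic basis $(\Omega,\mathcal A,(\mathcal A_t),P)$ let
$(\widetilde B,B)$ be a Brownian motion in $\R^n\times\R^d$, and let $\theta$ be an
$\mathcal A_0$-measurable random element of a standard Borel space $\Theta$. Let
$$(a,h):[0,1]\times\Theta\times\R^n\times\R^d\to\R^n\times\R^d$$
be a Borel mapping such that
\begin{align*}
|(a,h)(t,\vartheta,x,y)-(a,h)(t,\vartheta,x,y')|&\le\omega(|y-y'|),\\
|(a,h)(t,\vartheta,x,0)|&\le G(t,\vartheta)+C|x|,
\end{align*}
where $E\int_0^1G(t,\theta)^2dt<\infty$. A continuous adapted solution $(X,Y)$ of
(\ref{S}) on $[0,1]$, starting from $0$, is called an \textbf{$\omega$-system}.
\end{definition}

The element $\theta$ may be the whole trajectory of an arbitrary process, and an
initial value of the signal can be included in it. By Gronwall's lemma
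$E\int_0^1|(a,h)(t,\theta,X_t,Y_t)|^2dt<\infty$. Let $\hh_t$ be a progressively
measurable functional of $Y$ which is a version of
$E[h(t,\theta,X_t,Y_t)|\F^Y_t]$. The innovation $I:=Y-\int_0^\cdot\hh_s\,ds$ is an
$(\F^Y_t)$-Brownian motion (\cite{LS}, Chapter 7). We say that the system has the
\textbf{innovation property} if $\F^I_t=\F^Y_t$ for all $t\in[0,1]$.

\subsection{Two observations with the same innovation}\label{coupling}

Let $K(I,\cdot)$ be the conditional law of $Y$ given $I$. Consider a triple $(I,Y,Y')$
with law $\mu(dI)K(I,dY)K(I,dY')$. We recall two facts from the proof of the
Yamada--Watanabe theorem (\cite{IW}, Chapter IV, Section 1). The process $I$ is a
Brownian motion for the filtration generated by the triple, and $K(I,A)$ is
$\F^I_t$-measurable when $A$ only depends on the path up to time $t$. If $Y=Y'$ a.s.,
then $K(I,\cdot)$ is a Dirac measure, and the innovation property follows.

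Let $\Omega^\circ$ be another probability space, carrying a copy of $\theta$ and an
independent Brownian motion in $\R^n$. Until the end of Section~\ref{s2} we denote
these by $\theta$ and $X$, and we work on the product of $\Omega^\circ$ with the space of
the triple. In the product filtration $\theta$ is known at time $0$ and $(I,X)$ is a
Brownian motion. We write $\EE$ for the expectation on the product, and $\Eo$ for the
integration over $\Omega^\circ$ alone. Set
$$h_t:=h(t,\theta,X_t,Y_t),\qquad a_t:=a(t,\theta,X_t,Y_t),\qquad k_t:=h_t-\hh_t,$$
$$p_t:=\exp\Big(\int_0^tk\cdot dI+\int_0^ta\cdot dX-\frac12\int_0^t(|k|^2+|a|^2)\,ds\Big).$$
The same objects built with $Y'$ carry a prime.

\begin{lemma}\label{bayes}
We have $\Eo[p_t]=1$ and, $dt\otimes P$-a.e., $\Eo[p_th_t]=\hh_t$. Moreover
\begin{equation}\label{integ}
\EE\int_0^1p_t\,(|h_t|^2+|k_t|^2+|a_t|^2)\,dt<\infty,\qquad
\EE\sup_{t\le1}p_t<\infty .
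\end{equation}
\end{lemma}

\begin{proof}
We use the following form of Girsanov's theorem (\cite{LS}, Chapter 7). If
$d\xi=\beta_t(\xi)dt+dB$ and $\int_0^1|\beta_t(\xi)|^2dt<\infty$ a.s., then the law of
$\xi$ is absolutely continuous with respect to $\mu$, and its density is
$\exp(\int\beta\cdot d\xi-\frac12\int|\beta|^2dt)$ almost surely for this law. The two
measures are equivalent if the energy is also finite $\mu$-a.s.

Given $\theta$, the drift of (\ref{S}) has a finite energy along every continuous path.
Hence the conditional law of the solution of (\ref{S}) is equivalent to the Wiener
measure. The law of $Y$ is then also equivalent to $\mu$, with density
$\exp(\int\hh\cdot dY-\frac12\int|\hh|^2dt)$. The quotient of these two densities on
$[0,t]$ is $p_t$. Thus $p_t$ is the density on $[0,t]$ of the law of the original
$(\theta,X,Y)$ with respect to its law on the product space. Bayes' formula gives the
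two identities, and the first bound in (\ref{integ}) follows as well.

For a stopping time $T$ up to which $p$ is bounded, the inequalities of Davis and of
Cauchy--Schwarz give
$$\EE\sup_{t\le T}p_t\le1+C\Big(\EE\sup_{t\le T}p_t\Big)^{1/2}
\Big(\EE\int_0^1p_t(|k_t|^2+|a_t|^2)\,dt\Big)^{1/2}.$$
The second bound follows by monotone convergence.
\end{proof}

\begin{lemma}\label{proj}
Let $dF=\alpha\,dt+\beta\cdot dI+\gamma\cdot dX$ on the product space, with $F_0$
constant and
$$\EE\int_0^1|\alpha|\,dt+\EE\Big(\int_0^1(|\beta|^2+|\gamma|^2)\,dt\Big)^{1/2}<\infty .$$
Then $\Eo[F]$ has a continuous version, and
$d\Eo[F]=\Eo[\alpha]\,dt+\Eo[\beta]\cdot dI$.
\end{lemma}

\begin{proof}
For bounded elementary integrands this follows from Fubini's theorem and from the
independence of the increments of $X$. One passes to the limit by Davis' inequality and
by Minkowski's inequality
$(\int|\Eo\beta|^2dt)^{1/2}\le\Eo[(\int|\beta|^2dt)^{1/2}]$.
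\end{proof}

\section{The innovation property under an Osgood condition}\label{s2}

We keep the setting of Subsection~\ref{coupling}. Let
$$z:=Y-Y',\qquad H:=\Eo\big[(\sqrt p-\sqrt{p'})^2\big]^{1/2},\qquad
\Gamma:=1+\Eo\big[p(|h|^2+|a|^2)+p'|h'|^2\big].$$
Thus $H$ is the Hellinger distance between the two posterior laws, and
$\int_0^1\Gamma\,dt<\infty$ a.s. In this section all the processes are considered up to
the first time when $|z|=1$.

\subsection{The distance between the filters}

\begin{lemma}\label{hell}
We have
\begin{equation}\label{dh}
|\Eo[(p-p')h']|\le C\sqrt\Gamma\,H,\qquad
|\hh-\hh'|\le\omega(|z|)+C\sqrt\Gamma\,H .
\end{equation}
Moreover $H^2$ is a continuous It\^o process, which starts from $0$ and whose drift is
at most $C(\omega(|z|)^2+\Gamma H^2)$.
\end{lemma}

\begin{proof}
The first inequality follows from the Cauchy--Schwarz inequality, since
$p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$ and $|h'|\le|h|+\omega(1)$. The second one
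follows from
\begin{equation}\label{split}
\hh-\hh'=\Eo[p(h-h')]+\Eo[(p-p')h'] .
\end{equation}
By It\^o's formula
$$\frac{d\sqrt{pp'}}{\sqrt{pp'}}=\frac{k+k'}2\cdot dI+\frac{a+a'}2\cdot dX
-\frac{|k-k'|^2+|a-a'|^2}{8}\,dt .$$
Lemma~\ref{proj} applies by (\ref{integ}). Indeed
$(\int pp'|k|^2dt)^{1/2}\le(\sup p')^{1/2}(\int p|k|^2dt)^{1/2}$, the other stochastic
integrands are bounded in the same way, and
$$|k-k'|^2+|a-a'|^2\le2\,\omega(|z|)^2+2|\hh-\hh'|^2 .$$
Since $H^2=2-2\Eo[\sqrt{pp'}]$ and $\Eo[\sqrt{pp'}]\le1$, we conclude by (\ref{dh}).
\end{proof}

\subsection{The distance between the observations}

\begin{lemma}\label{zvon}
There are constants $\lambda_0\ge1$ and $C$ with the following property. For
$r\in(0,1]$ and $\lambda:=\lambda_0+(\omega(r)/r)^{2/3}$, there exists an It\^o process
$dZ=\alpha\,dt+\beta\,dI$, adapted to $(I,Y,Y')$, such that
$$\tfrac12|z|\le|Z|\le2|z|,\qquad
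|\alpha|\le C\sqrt\Gamma\,(\lambda|z|+H)+C\lambda^{3/2}r,\qquad
|\beta|^2\le C\lambda\Gamma|z|^2 .$$
\end{lemma}

\begin{proof}
Set $\kappa:=\omega(r)/r\le\lambda^{3/2}$, and denote by $P^x_s$, $P^y_s$ the heat
semigroups in $x$ and in $y$. Let $h^r:=P^y_{r^2}h$, so that $|h-h^r|\le C\kappa r$. Let
$f:=h^r-h^r|_{y=0}$, so that $|f|\le\omega(|y|)$. Define
$$\varphi(t,\vartheta,\cdot):=\int_t^1e^{-\lambda(s-t)}
P^x_{s-t}P^y_{s-t}f(s,\vartheta,\cdot)\,ds .$$
For $s\le1$ we have
$$|\nabla_yP^x_sP^y_sf|\le C\,\frac{\omega(\sqrt{s+r^2})}{\sqrt{s+r^2}}
\le C\min(\kappa,s^{-1/2}).$$
By the semigroup property, one more derivative in $x$ or in $y$ costs a factor
$Cs^{-1/2}$. Since $\min(\kappa,s^{-1/2})\le\kappa^{1/3}s^{-1/3}$, we obtain
\begin{equation}\label{phi}
|\nabla_y\varphi|\le C\lambda^{-1/2},\qquad
|\nabla_x\nabla_y\varphi|+|\nabla_y^2\varphi|\le C\kappa^{1/3}\le C\lambda^{1/2}.
\end{equation}
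We choose $\lambda_0$ so that $|\nabla_y\varphi|\le1/2$.

For each $\vartheta$ the function $\varphi$ solves
$(\partial_t+\frac12\Delta)\varphi=\lambda\varphi-f$, and it belongs locally to the
parabolic Sobolev space $W^{1,2}_q$ for all $q<\infty$. It\^o's formula holds for such
functions along a Brownian motion (\cite{Kr2}, Section 2.10). Hence it holds along
$(X,Y)$ and $(X,Y')$, which are independent of $\theta$ and whose laws are equivalent to
the Wiener measure. For a function $F$ write
$\delta F:=F(t,\theta,X_t,Y_t)-F(t,\theta,X_t,Y'_t)$, and let $(\nabla_y\varphi)'$ be the
value of $\nabla_y\varphi$ at the second point. With $\psi:=\delta\varphi$ we get
$$d\psi=\big(\lambda\psi-\delta h^r+\delta\nabla_y\varphi\,\hh
+(\nabla_y\varphi)'(\hh-\hh')\big)dt+\delta\nabla_y\varphi\,dI+\delta\nabla_x\varphi\,dX .$$
Set $Z:=z+\Eo[p\psi]$. Since $|\psi|\le|z|/2$, the first assertion holds. We have
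$dp=p(k\cdot dI+a\cdot dX)$ and $dz=(\hh-\hh')dt$. Lemma~\ref{proj} applies to $p\psi$ by
(\ref{integ}) and (\ref{phi}). Together with (\ref{split}) and $\hh+k=h$ it yields
\begin{align*}
\alpha={}&\lambda\Eo[p\psi]+\Eo[p\,\delta(h-h^r)]+\Eo[(p-p')h']\\
&+\Eo\big[p\,(\delta\nabla_y\varphi\,h+\delta\nabla_x\varphi\,a)\big]
+\Eo[p\,(\nabla_y\varphi)']\,(\hh-\hh'),\\
\beta={}&\Eo\big[p\,(\delta\nabla_y\varphi+\psi\otimes k)\big].
\end{align*}
By (\ref{conc}), (\ref{dh}) and (\ref{phi}), the five terms of $\alpha$ are bounded, up
to a constant, by
$$\lambda|z|,\qquad\kappa r,\qquad\sqrt\Gamma H,\qquad\lambda^{1/2}\sqrt\Gamma|z|,\qquad
\lambda^{-1/2}\big(\kappa(|z|+r)+\sqrt\Gamma H\big).$$
Likewise $|\beta|\le C(\lambda^{1/2}+\sqrt\Gamma)|z|$. Since $\kappa\le\lambda^{3/2}$, the
lemma follows.
\end{proof}

\begin{theorem}\label{positive}
If (\ref{O}) holds, every $\omega$-system has the innovation property.
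\end{theorem}

\begin{proof}
We have to prove that $Y=Y'$ a.s. With the notations of Lemma~\ref{zvon} set
$$\Phi:=\lambda^2|Z|^2+H^2+\lambda^3r^2,\qquad R:=|z|+H .$$
Then $R^2\le9\Phi$ and $\Phi\le C\lambda^3(R^2+r^2)$. We have
$|\alpha|\le C\sqrt{\Gamma\Phi}$ and $\lambda^2|\beta|^2\le C\lambda\Gamma\Phi$, while
(\ref{conc}) gives $\omega(|z|)^2\le C\lambda\Phi$. By Lemma~\ref{hell}, the drift of
$\Phi$ is therefore at most $C_1\lambda\Gamma\Phi$, where $C_1$ does not depend on $r$.
Hence $\Phi_t\exp(-C_1\lambda\int_0^t\Gamma ds)$ is a nonnegative local supermartingale.

Let $T_j$ be the first time when $R=r_j$, with $T_j=\infty$ if there is none. We take
$r=r_{j+1}$ and denote by $\lambda_j$ the corresponding value of $\lambda$. When these
times are finite we have $\Phi_{T_{j+1}}\le C\lambda_j^3r_j^4$ and
$\Phi_{T_j}\ge r_j^2/9$. By optional stopping between $T_{j+1}$ and $T_j$,
\begin{equation}\label{slow}
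P\Big(T_j<\infty,\ \ C_1\lambda_j\int_{T_{j+1}}^{T_j}\Gamma\,dt\le\log n_j\Big)
\le C\lambda_j^3\,r_j .
\end{equation}
Since $\kappa_j$ is positive and nondecreasing, $\lambda_j\le C\kappa_{j+1}^{2/3}$. Thus
$\sum_j2^j/\lambda_j=\infty$ by Lemma~\ref{cond}. This series still diverges when it is
restricted to $\mathcal J:=\{j:\lambda_j\le4^j\}$, and the right hand side of
(\ref{slow}) is summable over $\mathcal J$.

On the event $\{Y\ne Y'\}$ the times $T_j$ are finite for all large $j$. By the
Borel--Cantelli lemma, almost surely on this event,
$$\int_{T_{j+1}}^{T_j}\Gamma\,dt\ge\frac{2^j\log2}{C_1\lambda_j}
\qquad\text{for all large }j\in\mathcal J .$$
Summing over $j$ gives $\int_0^1\Gamma\,dt=\infty$. Hence the event is negligible.
\end{proof}

\section{The filter of a single bit}\label{s3}

\subsection{The filter equation}

\begin{definition}
Let $g:\R\to[\frac12,\frac32]$ be continuous, $y_0\in\R$ and $m_0\in(-1,1)$. The
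\textbf{one bit channel} with feedback $g$, started from $(y_0,m_0)$, is the equation
$$dY_t=\theta\,g(Y_t)\,dt+dB_t,\qquad Y_0=y_0,$$
where $\theta\in\{-1,1\}$ is independent of $B$ and has mean $m_0$.
\end{definition}

By Zvonkin's theorem \cite{Z} this equation has a unique solution, which is adapted to
$(\theta,B)$. If $g$ has modulus $\omega$, then $Y-y_0$ is an $\omega$-system with $n=0$.
Its innovation is taken to start from $0$. In this section time runs over $[0,\infty)$.

\begin{lemma}\label{filter}
The observation, the estimate $m_t:=E[\theta|\F^Y_t]$ and the innovation satisfy
\begin{equation}\label{F}
dY=m\,g(Y)\,dt+dI,\qquad dm=(1-m^2)\,g(Y)\,dI .
\end{equation}
Conversely, for any weak solution of (\ref{F}) started from $(y_0,m_0)$, the process $m$
stays in $(-1,1)$ and $(Y,m,I)$ has the same law as in the channel.
\end{lemma}

\begin{proof}
The likelihood ratio of the two values of $\theta$ is $\exp(2\int_0^tg(Y)dY)$. Hence
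\begin{equation}\label{tanh}
m_t=\tanh\Big(\artanh m_0+\int_0^tg(Y_s)\,dY_s\Big),
\end{equation}
and (\ref{F}) follows from It\^o's formula. Conversely (\ref{F}) implies (\ref{tanh}) up
to the exit time of $m$ from $(-1,1)$, which is therefore infinite. Then $m$ and $I$ are
functionals of $Y$, and the drift of $Y$ is bounded. Girsanov's theorem determines the
law.
\end{proof}

Let $(Y,m)$ and $(Y',m')$ be two solutions of (\ref{F}) with the same Brownian motion
$I$, and set $z:=Y-Y'$, $u:=m-m'$. Then $dz=\xi\,dt$ and $du=\sigma\,dI$, where, with
$\Delta(y,z):=g(y)-g(y-z)$,
\begin{equation}\label{coef}
\xi=u\,g(y-z)+m\Delta,\qquad\sigma=(1-m^2)\Delta-u\,(2m-u)\,g(y-z).
\end{equation}
With $e:=(1-m^2)g(y)$, the generator of $(Y,m,z,u)$ is
\begin{equation}\label{gen}
\LL=\tfrac12\partial_y^2+mg\,\partial_y+\xi\partial_z+\tfrac12\sigma^2\partial_u^2
+\tfrac12e^2\partial_m^2+e\,\partial_y\partial_m+\sigma\partial_y\partial_u
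+e\sigma\,\partial_m\partial_u .
\end{equation}

\subsection{A Lyapunov function for the linear model}

\begin{lemma}\label{lyap}
There exist $c_0>0$ and a smooth positive function $v(s,u)$ on $\R^2\setminus\{0\}$,
positively homogeneous of degree $-1$, such that
$$\LL_0v:=u\,\partial_sv+\tfrac32s^2\partial_u^2v\le-c_0v .$$
\end{lemma}

\begin{proof}
A direct computation shows that Kolmogorov's kernel
$$q_t(x,u):=t^{-2}\exp\Big(-\frac{6x^2}{t^3}-\frac{6xu}{t^2}-\frac{2u^2}{t}\Big)$$
satisfies $\partial_tq=u\partial_xq+\frac12\partial_u^2q$. The quadratic form in the
exponent is positive definite. Hence
$$v_1(s,u):=\int_0^\infty t^{1/2}q_t(s^3,u)\,dt$$
is smooth and positive outside the origin, and by scaling it is homogeneous of degree
$-1$. An integration by parts gives
$$\LL_0v_1=3s^2\int_0^\infty t^{1/2}\partial_tq_t\,dt
=-\frac32s^2\int_0^\infty t^{-1/2}q_t\,dt ,$$
so that $\LL_0v_1\le-cs^2$ on the unit circle. On the other hand
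$v_2:=su\,(s^2+u^2)^{-3/2}$ satisfies $\LL_0v_2\ge u^2-Cs^2$ on this circle. For a small
$\epsilon>0$, the function $v:=v_1-\epsilon v_2$ is thus positive on the circle, and
$\LL_0v$ is negative there. We conclude by homogeneity.
\end{proof}

By homogeneity there is a universal constant $C_*$ such that
$|u\partial_sv|+s^2|\partial_u^2v|\le C_*v$. We fix, once and for all,
\begin{equation}\label{eta}
C_{**}:=512\,\pi^2,\qquad \eta\in(0,\tfrac12]\quad\text{such that}\quad
\eta\,C_*\,(1+\tfrac32C_{**})\le c_0/2 .
\end{equation}

\subsection{Lacunary feedbacks}

\begin{definition}\label{lac}
We call $g$ a \textbf{lacunary feedback} if
$$g(y)=1+\sum_{j\ge2}b_jr_j\sin(n_jy),\qquad\sup|g-1|\le\eta,$$
where the numbers $b_j>0$ satisfy
\begin{equation}\label{bj}
2b_j\le b_{j+1}\le4b_j,\qquad\sum_j2^jb_j^{-2/3}<\infty .
\end{equation}
\end{definition}

Since $b_{i+1}r_{i+1}\le4r_i\,b_ir_i\le b_ir_i/4$, we have
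\begin{equation}\label{sums}
\sum_{i\le j}b_i\le2b_j,\qquad\sum_{i\ge j}b_ir_i\le\tfrac43b_jr_j .
\end{equation}

\begin{lemma}\label{exist}
If (\ref{O}) fails, there are lacunary feedbacks with modulus $\omega$ which are
uniformly as close to $1$ as we wish.
\end{lemma}

\begin{proof}
Let $\gamma(k):=4^k$ for $k\ge0$ and $\gamma(k):=2^k$ for $k<0$. For
$0<\varepsilon\le1/13$ set
$$b_j:=\varepsilon\inf_{i\ge2}\kappa_i\,\gamma(j-i).$$
Then $b_j\le\varepsilon\kappa_j$ and $2b_j\le b_{j+1}\le4b_j$. Since
$2^k\gamma(k)^{-2/3}=2^{-|k|/3}$,
$$2^j(b_j/\varepsilon)^{-2/3}\le\sum_i2^i\kappa_i^{-2/3}\,2^{-|j-i|/3}.$$
By Lemma~\ref{cond} this shows that $b_j>0$ and that (\ref{bj}) holds. By (\ref{sums}),
$|g-1|\le\frac43\varepsilon\,\omega(r_2)$, which is as small as we wish. It also gives
$|g(y+r)-g(y)|\le\omega(r)$ for $r>r_2$. Finally, for $r_{j+1}<r\le r_j$,
$$|g(y+r)-g(y)|\le2b_jr+\tfrac83b_{j+1}r_{j+1}\le13\,b_jr
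\le13\,\varepsilon\kappa_jr\le\omega(r).\qedhere$$
\end{proof}

\subsection{Instability of the filter}

We fix a lacunary feedback and an initial point $(y_0,m_0)$. In this subsection
$$\lambda_j:=b_j^{2/3},\qquad w:=1-m_0^2,\qquad R:=|z|+|u| .$$
The constants may depend on $g$ and $m_0$, but not on $j$. By (\ref{bj}) we have
$c\,2^j\le\lambda_j\le C\,4^j$. Let $\mathcal D_j$ be the set of the $(y,m,z,u)$ such that
$$|m|\le1,\qquad|m-u|\le1,\qquad|(1-m^2)^2-w^2|\le\eta w^2,\qquad r_{j+2}\le R\le r_j .$$

\begin{proposition}\label{key}
There is a $c_1>0$ such that, for all large $j$, there exists a function $U_j$, smooth
in a neighbourhood of $\mathcal D_j$, which satisfies on $\mathcal D_j$
$$\frac{c}{\lambda_jR}\le U_j\le\frac CR,\qquad\LL U_j\le-c_1\lambda_jU_j .$$\end{proposition}

\begin{proof}
We take $j\ge8$ so large that $\lambda_j\ge1$, and we write $b=b_j$,
$\lambda=\lambda_j$, $l=\lfloor j/4\rfloor$ and $\rho:=\lambda|z|+|u|$. Thus
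$b=\lambda^{3/2}$ and $R\le\rho\le\lambda R$. All the estimates below are on
$\mathcal D_j$.

\emph{Step 1: the active frequencies.} Let $\Delta_*$ be the part of $\Delta$ which
comes from the indices $l<i\le j+2$. By (\ref{bj}) and (\ref{sums}),
\begin{equation}\label{dstar}
|\Delta_*|\le32\,b|z|\le32\,\lambda^{1/2}\rho,\qquad
|\Delta-\Delta_*|\le2b_l|z|+3b_{j+3}r_{j+3}\le C\lambda^{-1/2}\rho .
\end{equation}
For the last inequality we used that $b_l\le C2^{j/2}\le C\lambda^{1/2}$, that
$r_{j+3}\le r_{j+2}\,\rho$, and that $\lambda^2r_{j+2}$ is bounded. Hence (\ref{coef})
gives
\begin{equation}\label{approx}
\xi=u\,g(y-z)+m\Delta_*+O(\lambda^{-1/2}\rho),\qquad
\sigma^2=(1-m^2)^2\Delta_*^2+O(\lambda^{1/2}\rho^2).
\end{equation}
In particular $|\xi|+|\sigma|\le C\lambda^{1/2}\rho$. The mean of $\Delta_*^2$ in $y$ is
$$D(z):=\sum_{l<i\le j+2}2b_i^2r_i^2\sin^2(n_iz/2).$$
For $|z|\le r_j$ the term $i=j$ is at least $2b^2z^2/\pi^2$. Therefore
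\begin{equation}\label{D}
D(z)\asymp b^2z^2,\qquad|D'(z)|\le Cb^2|z|,\qquad\Delta_*^2\le C_{**}D(z).
\end{equation}

\emph{Step 2: reduction to the linear model.} Define $S$ by
$S(z)^3=w^2\int_0^zD(x)\,dx$. As $D(z)/z^2$ is smooth and positive on $[-r_j,r_j]$, the
function $S$ is smooth in a neighbourhood of this interval. We have $w^2D=3S^2S'$, and
(\ref{D}) gives
$$|S(z)|\asymp\lambda|z|,\qquad S'(z)\asymp\lambda,\qquad|zS''(z)|\le C\lambda .$$
Set $V(z,u):=v(S(z),u)$, with $v$ as in Lemma~\ref{lyap}. Then $V\asymp\rho^{-1}$ and,
for $k\le4$,
\begin{equation}\label{dV}
|\partial_u^kV|\le C\rho^{-1-k},\qquad|\partial_z\partial_u^kV|\le C\lambda\rho^{-2-k},
\qquad|z\,\partial_z^2V|\le C\lambda\rho^{-2}.
\end{equation}
The choice of $S$ is made so that
$$u\,\partial_zV+\tfrac12w^2D\,\partial_u^2V=S'(z)\,(\LL_0v)(S(z),u)\le-c_0S'V .$$
Furthermore $|(g(y-z)-1)\,u\,\partial_zV|\le\eta C_*S'V$, and by (\ref{D})
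$$\tfrac12\big|(1-m^2)^2-w^2\big|\,\Delta_*^2\,|\partial_u^2V|
\le\tfrac32\eta\,C_{**}S'S^2|\partial_u^2v|\le\tfrac32\eta\,C_{**}C_*S'V .$$
Since $\LL V=\xi\partial_zV+\frac12\sigma^2\partial_u^2V$, we deduce from (\ref{eta}),
(\ref{approx}) and (\ref{dV}) that
\begin{equation}\label{LV}
\LL V\le-\frac{c_0}2S'V+C\lambda^{1/2}V+\Pi,\qquad
\Pi:=m\Delta_*\partial_zV+\tfrac12w^2(\Delta_*^2-D)\,\partial_u^2V .
\end{equation}

\emph{Step 3: removal of the oscillating term $\Pi$.} Set $N:=n_l$. We can write
$$\Delta_*=\operatorname{Re}\sum_{l<i\le j+2}\gamma_i(z)\,e^{\sqrt{-1}\,n_iy},\qquad
|\gamma_i(z)|\le b_i|z|,\quad|\gamma_i'(z)|\le b_i .$$
The frequencies in $y$ of $\Delta_*$ and of $\Delta_*^2-D$ are, up to their signs, of
the form $n_i$, $2n_i$ or $n_i\pm n_k$ with $i>k>l$. All of them are at least $N$. Let
$A_1(y,z)$ and $A_2(y,z)$ be the trigonometric polynomials in $y$ with zero mean such
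that
$$\tfrac12\partial_y^2A_1=\Delta_*,\qquad\tfrac12\partial_y^2A_2=\Delta_*^2-D .$$
Summing the moduli of the coefficients we get, for $\iota=1,2$,
$$|A_\iota|+|\partial_yA_\iota|\le\frac{C}{N}\,b^\iota|z|^\iota,\qquad
|\partial_zA_\iota|\le\frac CN\,b^\iota|z|^{\iota-1}.$$
Define
$$\chi:=-mA_1\,\partial_zV-\tfrac12w^2A_2\,\partial_u^2V .$$
Then $\frac12\partial_y^2\chi=-\Pi$ and $\partial_m^2\chi=0$. By (\ref{dV}), for
$k_1,k_2\in\{0,1\}$ and $k\le2$,
$$|\partial_y^{k_1}\partial_m^{k_2}\partial_u^k\chi|\le\frac{C\lambda^{3/2}}{N\rho^{1+k}},
\qquad|\partial_z\chi|\le\frac{C\lambda^{5/2}}{N\rho^2}.$$
We insert these bounds in (\ref{gen}) and use $|\xi|+|\sigma|\le C\lambda^{1/2}\rho$. This
yields
$$|\chi|+|\LL\chi+\Pi|\le\frac{C\lambda^3}{N}\,V .$$
Now $\lambda\le C4^j$ and $N=2^{2^l}$, so that $\lambda^3/N\to0$ as $j\to\infty$. For
large $j$ the function $U_j:=V+\chi$ thus lies between $V/2$ and $2V$. Since
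$S'\asymp\lambda\to\infty$, (\ref{LV}) gives $\LL U_j\le-c_1\lambda U_j$.
\end{proof}

\begin{proposition}\label{separate}
Let $g$ be a lacunary feedback. For every $(y_0,m_0)$ and every $t>0$ there exist two
solutions of (\ref{F}), with the same Brownian motion $I$ and both started from
$(y_0,m_0)$, such that
$$P(Y=Y'\text{ on }[0,t])\le1/2 .$$
\end{proposition}

\begin{proof}
In the coefficients of (\ref{F}) we may replace $m$ by its projection on $[-1,1]$, which
makes them bounded and continuous. By Skorokhod's existence theorem (\cite{IW},
Chapter IV, Section 2), for every $J$ there is a pair of solutions with the same $I$,
started from $(y_0,m_0)$ and $(y_0-r_J,m_0)$. Let $\zeta$ be the first time when
$|(1-m^2)^2-w^2|=\eta w^2$. By Lemma~\ref{filter} its law does not depend on $J$. It is
enough to treat small $t$, so we assume that $P(\zeta\le t)\le1/4$.

Let $T_j$ be the first time when $R=r_j$, so that $T_J=0$, and set
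$$\tau_j:=\frac{2\log n_j}{c_1\lambda_j}.$$
By (\ref{bj}) we have $\sum_j\tau_j<\infty$. Let $j<J$ be large. On $\{T_{j+1}<\zeta\}$
we run the process from the time $T_{j+1}$, and we stop it when $R\in\{r_j,r_{j+2}\}$,
or at $\zeta$, or at $T_{j+1}+\tau_j$, whichever comes first. Let $E_j$ be the event that
$T_{j+1}<\zeta$ and that the process is stopped with $R=r_{j+2}$ or at the time
$T_{j+1}+\tau_j$.

By Proposition~\ref{key}, the process $e^{c_1\lambda_j(s-T_{j+1})}U_j$, evaluated along
the pair at time $s$, is a positive supermartingale on this time interval. Its initial
value is at most $C/r_{j+1}$. On $E_j$ its final value is at least
$c/(\lambda_jr_jr_{j+1})$, because $r_{j+2}\le r_jr_{j+1}$ and
$e^{c_1\lambda_j\tau_j}=1/r_{j+1}$. Hence
$$P(E_j)\le C\lambda_jr_j .$$
Choose $j_0$ so large that Proposition~\ref{key} applies for $j\ge j_0$, and that
$$\sum_{j\ge j_0}\tau_j<t,\qquad\sum_{j\ge j_0}C\lambda_jr_j\le1/4 .$$
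Let $J>j_0$. If $\zeta>t$ and none of the events $E_j$, $j_0\le j<J$, occurs, a downward
induction gives $T_j\le\sum_{i\ge j}\tau_i$ for these $j$. Therefore
\begin{equation}\label{macro}
P\Big(\max_{[0,t]}R\ge r_{j_0}\Big)\ge\frac12,
\end{equation}
where $j_0$ does not depend on $J$.

As the coefficients are bounded and continuous, the laws of $(I,Y,m,Y',m')$ are tight,
and any limit point as $J\to\infty$ is the law of a pair of solutions started from
$(y_0,m_0)$. The event in (\ref{macro}) is closed, so that (\ref{macro}) holds for the
limit. Finally, if $z=0$ on $[0,t]$ then $\xi=u\,g(Y)$ vanishes there, and $R=0$ on
$[0,t]$. This proves the result.
\end{proof}

\section{The sharp criterion}\label{section4}

\begin{theorem}\label{main}
For a modulus $\omega$ the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\displaystyle\int_0^1r^{-1/3}\omega(r)^{-2/3}dr=\infty$.
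\item Every $\omega$-system, in any dimension, has the innovation property.
\item Every one bit channel whose feedback has modulus $\omega$ has the innovation
property.
\end{enumerate}
Moreover, if (i) fails, there is a periodic feedback $g$ with modulus $\omega$, uniformly
as close to $1$ as we wish, with the following property. For every $(y_0,m_0)$ and
every $t>0$, the conditional law of $Y|_{[0,t]}$ given $I$ has almost surely no atom.
Any lacunary feedback has this property.
\end{theorem}

\begin{proof}
By Theorem~\ref{positive}, (i) implies (ii), which contains (iii). By Lemma~\ref{exist}
it remains to prove the last sentence, which clearly excludes the innovation property.

Let $g$ be lacunary. For the channel started from $(y,m)$, denote by $K^{y,m}_t(I,\cdot)$
the conditional law of $Y|_{[0,t]}$ given $I|_{[0,t]}$. By Subsection~\ref{coupling} this
is also its conditional law given the whole of $I$. The law of the channel is a Borel
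function of $(y,m)$, so we may choose these kernels jointly measurable. Let
$A^{y,m}_t(I)$ be the largest mass of an atom of $K_t^{y,m}(I,\cdot)$, and let
$\Sigma^{y,m}_t(I)\le A^{y,m}_t(I)$ be the sum of the squared masses of its atoms.

Consider the pair given by Proposition~\ref{separate}. By Lemma~\ref{filter}, both
$Y|_{[0,t]}$ and $Y'|_{[0,t]}$ have the conditional law $K^{y,m}_t(I,\cdot)$. Hence they
coincide with a conditional probability at least $2A^{y,m}_t(I)-1$. It follows that
\begin{equation}\label{34}
E\big[\Sigma^{y,m}_t\big]\le E\big[A^{y,m}_t\big]\le\tfrac34
\qquad\text{for all }y\in\R,\ m\in(-1,1),\ t>0 .
\end{equation}

Let $s>0$ and $I^s:=I_{s+\cdot}-I_s$. Given $\F^Y_s$, the process
$(Y_{s+\cdot},m_{s+\cdot},I^s)$ solves (\ref{F}) from $(Y_s,m_s)$. Its law is thus given
by Lemma~\ref{filter}, and $I^s$ is independent of $\F^Y_s$. Write $m_s$ as a Borel
function $m_s(\gamma)\in(-1,1)$ of the path $\gamma=Y|_{[0,s]}$. Then the conditional law
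of $(Y|_{[0,s]},Y|_{[s,s+t]})$ given $I$ is
$$K^{y,m}_s(I,d\gamma)\,K_t^{\gamma_s,\,m_s(\gamma)}(I^s,d\gamma').$$
Consequently, almost surely,
$$\Sigma^{y,m}_{s+t}(I)=\sum_\gamma K^{y,m}_s(I,\{\gamma\})^2\;
\Sigma_t^{\gamma_s,\,m_s(\gamma)}(I^s).$$
We integrate first with respect to $I^s$. By (\ref{34}) we obtain
$E[\Sigma^{y,m}_{s+t}]\le\frac34E[\Sigma^{y,m}_s]$. Cutting $[0,t]$ into $k$ intervals
gives $E[\Sigma^{y,m}_t]\le(3/4)^k$ for every $k$, so that $\Sigma^{y,m}_t=0$ a.s.
\end{proof}

\begin{remark}\label{side}
For a lacunary feedback, $Y|_{[0,t]}$ is not a measurable function of $I$ and of a random
variable with countably many values, such as $\theta$. Otherwise its conditional law
given $I$ would be purely atomic. Moreover, since the theorem holds from every initial
point, the conditional law of $Y|_{[s,t]}$ given $I$ and $\F^Y_s$ has no atom, for all
$s<t$. In Tsirelson's example, on the contrary, $I$ and $\F^Y_s$ determine $Y$ as soon
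as $s>0$.
\end{remark}

\section{Application to the weak calculus of variations}\label{s5}

We use the notations of \cite{LC}, for laws $\nu$ under which $W_0=0$ and $M^\nu$ is a
Brownian motion. The free action of $\nu$ is
$$\mathcal S(\nu):=\frac12E_\nu\int_0^1|v^\nu_t|^2dt .$$
The set $\mathcal I^0_f(\nu)$ of the isomorphisms of filtered probability spaces contains
the identity, and $M^\nu$ belongs to it if and only if it generates the canonical
filtration (\cite{LC}, Section 1.3). The space $V_\nu$ of the variation processes
consists of the adapted shifts $k$ of finite energy such that $U+k\in\mathcal I^0_f(\nu)$
for all $U\in\mathcal I^0_f(\nu)$ (\cite{LC}, Definition 2.1). It is a vector space. When
$\nu$ is the law of an observation $Y$, we have $v^\nu(Y)=\hh$ and $M^\nu(Y)=I$.

\begin{corollary}
\begin{enumerate}[(a)]
\item Assume (\ref{O}), and let $\nu$ be the law of the observation of an
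$\omega$-system. Then $M^\nu\in\mathcal I^0_f(\nu)$. For any Brownian motion $B$ there is
an $(\F^B_t)$-adapted process $\dot u$ such that $B+\int_0^\cdot\dot u_s\,ds$ has law
$\nu$ and $\frac12E\int_0^1|\dot u_t|^2dt=\mathcal S(\nu)$.
\item Let $g$ be a lacunary feedback. Let $\nu_\pm$ be the laws of the diffusions
$dY=\pm g(Y)dt+dB$ started from $0$, and let $\nu:=\frac12(\nu_++\nu_-)$. Then
$M^{\nu_\pm}\in\mathcal I^0_f(\nu_\pm)$, whereas $M^\nu\notin\mathcal I^0_f(\nu)$ and
$\int_0^\cdot v^\nu_s\,ds\notin V_\nu$.
\item With $\nu$ as in (b), let $Y=B+\int_0^\cdot\dot u_s\,ds$ have law $\nu$, where $B$
is a Brownian motion and $\dot u$ is adapted, on some stochastic basis. If $Y$ is a
measurable function of $B$ and of a random variable with countably many values, then
$\frac12E\int_0^1|\dot u_t|^2dt>\mathcal S(\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), Theorem~\ref{main} gives $Y=F(I)$ for an adapted mapping $F$, and we take
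$\dot u:=v^\nu(F(B))$.

In case (b) the assertion on $\nu_\pm$ is Zvonkin's theorem. The measure $\nu$ is the
law of the one bit channel started from $(0,0)$, so that $M^\nu\notin\mathcal I^0_f(\nu)$
by Theorem~\ref{main}. Since $M^\nu$ is the identity minus $\int_0^\cdot v^\nu_s\,ds$,
this shift is not in $V_\nu$.

In case (c) we may assume that the energy is finite. Then
$v^\nu_t(Y)=E[\dot u_t|\F^Y_t]$ for almost every $t$. By Jensen's inequality the energy is
at least $\mathcal S(\nu)$, with equality only if $\dot u=v^\nu(Y)$. In that case
$B=M^\nu(Y)$ is the innovation of $Y$, which contradicts Remark~\ref{side}.
\end{proof}

\noindent\textbf{Examples.}
\begin{enumerate}[(i)]
\item If $\omega(r)=r\log^\beta(1/r)$ near $0$, with $\beta\ge0$, then all the
$\omega$-systems have the innovation property if and only if $\beta\le3/2$. This covers
the Lipschitz and log-Lipschitz feedbacks, with coefficients which are only measurable
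in the hidden variables. No H\"older condition of order less than one is sufficient.
\item The numbers $b_j=\varepsilon3^j$ satisfy (\ref{bj}), because $3^{2/3}>2$. For small
$\varepsilon$ the function $g$ of the Introduction is therefore a lacunary feedback. Its
modulus of continuity is $O(r\log^\beta(1/r))$ with $\beta=\log_23$.
\item If $n=0$, if $\theta$ is the trajectory of a square integrable signal and if
$h(t,\vartheta,y)=\vartheta_t$, then Theorem~\ref{positive} reduces to the theorem of
Allinger and Mitter \cite{AM}.
\item The counterexample can be written without an explicit feedback, as a filtering
model with correlated noises. Take the signal $X=(\theta,Y)$, and let
$h(x):=\max(-1,\min(1,x_1))\,g(x_2)$. Then
$$dX=(0,h(X))\,dt+(0,1)\,dB,\qquad dY=h(X)\,dt+dB .$$
The diffusion coefficients are constant. With $g$ as in (ii), the other coefficients are
bounded and H\"older continuous of every order less than one.
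\end{enumerate}

\end{document}
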